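\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}

\begin{document}

\begin{center}
{\large\bf ON THE SLOPE BOUNDS OF BARJA AND ZUCCONI}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\setcounter{section}{-1}
\section{Introduction}

By a {\it fibration} we mean a morphism with connected fibres from a smooth
complex projective surface onto a smooth curve $B$, whose genus is denoted by
$b$. Throughout, $f:S\to B$ is a relatively minimal fibration which is not
locally trivial and whose general fibre $F$ has genus $g\geq2$. We write
$$
K=K_{S/B}=K_S-f^*K_B,\qquad
\chi_f=\deg f_*\omega_{S/B}=\chi(\cO_S)-(b-1)(g-1),
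$$
and similarly for other fibrations. Then $\chi_f>0$, and the {\it slope} of $f$
is $\lambda(f)=K^2/\chi_f$. The slope inequality of Cornalba--Harris and Xiao
(cf.\ \cite{CH}, \cite{X}) says that $\lambda(f)\geq4-4/g$.

Barja and Zucconi \cite{BZ} obtain two principal improvements of this
inequality, according to whether or not $f$ is a {\it double cover fibration},
that is, admits a rational map of degree two over $B$ onto another fibration.
We give short proofs of both. The first is contained in the following
statement.

\begin{theorem}\label{A}
Let $f$ be a double cover of a fibration of fibre genus $\gamma\geq0$, with
$g\geq4\gamma+1$. Then
$$
\lambda(f)\geq4+4\,\frac{(\gamma-1)(g-4\gamma-1)}
{(g-4\gamma-1)(g-\gamma)+4\gamma(g-1)}.
$$
\end{theorem}

Theorem 0.5 of \cite{BZ} has $2\gamma^2(g-1)$ in place of $4\gamma(g-1)$. It
follows at once, since the two bounds agree for $\gamma\leq1$ and
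$4\gamma\leq2\gamma^2$ for $\gamma\geq2$.

The original proof uses the canonical resolution of the double cover, an
estimate of Konno on each component of the branch curve, and Xiao's method on
both summands of $f_*\omega_{S/B}$. The simplest later proof known to us is that
of Cornalba and Stoppino \cite{CS}, who reach the sharp bound
$4(g-1)/(g-\gamma)$. They combine the canonical resolution, the slope inequality
for the quotient and the index theorem, and they quote the cases $\gamma=0,1$
from earlier work (cf.\ \cite{X}, \cite{Ba}).

Our proof needs neither the canonical resolution nor the slope inequality, and
it includes $\gamma=0,1$. The idea is to use, in place of the branch curve, the
divisor $M$ on the quotient whose pull-back is $K$. Up to a non-negative term,
$K^2-4\chi_f$ is an affine function of $M$. Since $M$ is nef, effective divisors
can be discarded when estimating this function, so no singularity or component
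of the branch curve has to be examined. If one does grant the slope inequality,
the same computation gives the sharp bound (Remark \ref{sharp}).

The second result concerns the relative irregularity $h=q(S)-b$.

\begin{theorem}\label{B}
Assume that $f$ is not a double cover fibration and that $h\geq2$. For every real
$t$ with $0\leq t\leq\min\{h,\frac23(g-1)\}$,
$$
\lambda(f)\geq\frac{4g-3t-4}{g-t-\frac12}.
$$
\end{theorem}

This one inequality gives the three bounds of \cite[Theorem 0.7]{BZ}:

\begin{corollary}[Barja--Zucconi]\label{C}
Assume that $f$ is not a double cover fibration, $g\geq5$ and $h\geq1$. Put
$c=\frac{2g-1}{4g(g-1)}$.
\begin{itemize}
\item[(i)] If $h\geq2$ and $g\geq\frac32h+2$, then
$\displaystyle\lambda(f)\geq\frac{4g-3h-10}{g-h-2+\delta}$,
where $\delta=(g-4)c$ if $F$ is trigonal and $\delta=\frac32(h-2)c$ otherwise.
\item[(ii)] If $g<\frac32h+2$, then
$\displaystyle\lambda(f)\geq\frac{2g-7}{\frac13(g-3)+(g-4)c}$.
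\end{itemize}
\end{corollary}

Here we keep Xiao's method, as in \cite{BZ}, and the saving is more modest. We
estimate the sum of two consecutive degrees in a single step. This removes the
need for Konno's bound on the largest Harder--Narasimhan slope, and for separate
geometric arguments when $F$ is trigonal or $h$ is large. Other bounds in terms
of $h$, stronger in part of the range, are proved by longer arguments in
\cite{BS} and \cite{LZ}.

The tools are collected in \S1. Theorem \ref{A} is proved in \S2, and Theorem
\ref{B} and its corollary in \S3. We do not treat the complementary Theorems
0.6, 0.8 and 2.4 of \cite{BZ}.

\section{Preliminaries}

Besides Riemann--Roch, Clifford's theorem and the basic theory of surfaces (cf.\
\cite{BHPV}), we use four classical facts. Only the first two enter the proof of
Theorem \ref{A}.
\begin{itemize}
\item[(a)] The relative canonical divisor of a relatively minimal fibration of
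fibre genus at least $1$ is nef. (See \cite{Ar}, \cite{Be}; in genus $1$ this
follows from the canonical bundle formula \cite[V.12]{BHPV}.)
\item[(b)] A vector bundle on a smooth complex projective curve has a
Harder--Narasimhan filtration, and semistable bundles stay semistable under
finite pull-back \cite[\S6.4]{La}.
\item[(c)] The bundle $f_*\omega_{S/B}$ has no quotient of negative degree, and
has $\cO_B^{\oplus h}$ as a direct summand \cite{Fu}.
\item[(d)] A general hyperplane section of an irreducible non-degenerate curve in
$\mathbb P^n$, $n\geq2$, consists of distinct points, any $n$ of which are
linearly independent \cite[III.1]{ACGH}.
\end{itemize}

Let $\phi:W\to B$ be any fibration, relatively minimal or not, with general fibre
$E$ of genus $\gamma\geq1$. Let
$0=\cE_0\subset\cE_1\subset\dots\subset\cE_\ell=\phi_*\omega_{W/B}$ be the
Harder--Narasimhan filtration. Its successive quotients are semistable of slopes
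$\mu_1>\dots>\mu_\ell$, and $\mu_1\geq\chi_\phi/\gamma$. Let $Z_i$ be the
divisorial part of the zero scheme of the evaluation map
$\phi^*\cE_i\to\omega_{W/B}$, so that $Z_1\geq\dots\geq Z_\ell\geq0$. The next
statement is standard (cf.\ \cite{X}), and we include its proof.

\begin{proposition}\label{nef}
The $\mathbb Q$-divisors $N_i=K_{W/B}-Z_i-\mu_iE$ are nef. In particular
$K_{W/B}\cdot M\geq\mu_1\,E\cdot M$ for every nef $\mathbb Q$-divisor $M$ on $W$.
\end{proposition}

\begin{proof}
The map $\phi^*\cE_i\to\omega_{W/B}(-Z_i)$ has finitely many zeros, so it remains
non-zero on the normalization of any irreducible curve $C\subset W$. Take the
least $j\leq i$ such that it is non-zero there on the pull-back of $\cE_j$. It
induces a non-zero map from the pull-back of $\cE_j/\cE_{j-1}$. This bundle is
semistable of slope $\mu_j\,E\cdot C$: by (b) if $C$ dominates $B$, and because it
is trivial otherwise. Hence
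$(K_{W/B}-Z_i)\cdot C\geq\mu_j\,E\cdot C\geq\mu_i\,E\cdot C$. The last assertion
is the inequality $(N_1+Z_1)\cdot M\geq0$.
\end{proof}

\section{Double cover fibrations}

We begin with a statement in which no double cover appears. The use of the index
theorem is adapted from \cite{CS}. The largest slope $\mu_1$ of the quotient
already plays a role in Konno's estimate \cite[Proposition 2.3(i)]{BZ}.

\begin{proposition}\label{two}
Let $\phi:W\to B$ be any fibration, with general fibre $E$ of genus
$\gamma\geq0$. Let $M$ be a nef $\mathbb Q$-divisor with $d=M\cdot E>0$. Then
$$
\mathrm{(i)}\quad\gamma\,K_{W/B}\cdot M\geq d\,\chi_\phi,\qquad\qquad
\mathrm{(ii)}\quad d\,K_{W/B}\cdot M\geq(\gamma-1)M^2.
$$
\end{proposition}

\begin{proof}
For $\gamma=0$ both sides of (i) vanish. Otherwise (i) follows from Proposition
\ref{nef} and $\mu_1\geq\chi_\phi/\gamma$.

For (ii), let $\eta:W\to V$ be a contraction to a relatively minimal model and
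put $P=\eta^*K_{V/B}$. Then $K_{W/B}=P+\sum G_j$, where the $G_j$ are the total
transforms of the exceptional curves.

If $\gamma\geq1$, then $P$ is nef by (a), so $K_{W/B}\cdot M\geq P\cdot M\geq0$.
This settles $\gamma=1$. If $\gamma\geq2$, the class $dP-2(\gamma-1)M$ is
orthogonal to $E$, so its square is at most $0$ by the index theorem. Expanding
it, we get
\begin{equation}\label{index}
d\,K_{W/B}\cdot M\geq d\,P\cdot M\geq(\gamma-1)M^2+\frac{d^2}{4(\gamma-1)}P^2,
\end{equation}
and $P^2\geq0$.

If $\gamma=0$, then $V$ is a $\mathbb P^1$-bundle, $P^2=0$ and $P\cdot E=-2$. Thus
$M\equiv-\frac d2P+nE-\sum m_jG_j$ with $n\in\mathbb Q$ and $m_j=M\cdot G_j$. Each
$G_j$ is an effective subdivisor of a fibre, so $0\leq m_j\leq d$. Therefore
$$
M^2+d\,K_{W/B}\cdot M=\Big(2nd-\sum m_j^2\Big)+d\Big(-2n+\sum m_j\Big)
=\sum m_j(d-m_j)\geq0.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
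The covering involution is biregular on $S$, by uniqueness of the relatively
minimal model. Its fixed locus consists of a smooth curve $R$ and $k\geq0$
isolated points. Let $\sigma:\widetilde S\to S$ be the blow-up of these points,
with exceptional divisor $G$, and let $\pi:\widetilde S\to W$ be the quotient by
the lifted involution. The surface $W$ is smooth and has a fibration
$\phi:W\to B$ with general fibre $E$ of genus $\gamma$. As in \cite{St}, we work
on $W$ itself.

The cover $\pi$ is ramified along $\widetilde R=\sigma^*R+G$, and
$K_{\widetilde S}=\sigma^*K_S+G$. The formulas for a smooth double cover
\cite[V.22]{BHPV} give
$$
\pi^*K_{W/B}\equiv\sigma^*(K-R),\qquad
4\chi(\cO_S)-8\chi(\cO_W)=K_{\widetilde S}\cdot\widetilde R=K_S\cdot R-k.
$$
The second is the familiar fixed point formula for an involution. Since
$R\cdot F=2(g-2\gamma+1)$ by Hurwitz, it is equivalent to
$4\chi_f-8\chi_\phi=K\cdot R-k$.

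Put $M=\frac12\pi_*\sigma^*K$. The class of $K$ is invariant, so
$\pi^*M\equiv\sigma^*K$. Hence $M$ is nef by (a), and
$$
M\cdot E=g-1,\qquad 2M^2=K^2,\qquad 2K_{W/B}\cdot M=K^2-K\cdot R.
$$
Eliminating $K\cdot R$, we obtain
\begin{equation}\label{identity}
K^2-4\chi_f=2K_{W/B}\cdot M-8\chi_\phi+k.
\end{equation}
Now put $a=g-4\gamma-1\geq0$. Applying first (i) and then (ii) of Proposition
\ref{two}, with $d=g-1$, we find
$$
K^2-4\chi_f\ \geq\ \frac{2a}{g-1}\,K_{W/B}\cdot M\ \geq\
\frac{a(\gamma-1)}{(g-1)^2}\,K^2.
$$
This is the assertion, because
$(g-1)^2-a(\gamma-1)=a(g-\gamma)+4\gamma(g-1)>0$.
\end{proof}

\begin{remark}\label{sharp}
For $\gamma\leq1$, Theorem \ref{A} is already the sharp bound of \cite{CS}. For
$\gamma\geq2$, use in (\ref{index}) the slope inequality
$P^2\geq4(\gamma-1)\chi_\phi/\gamma$ instead of $P^2\geq0$. Then
(\ref{identity}) gives
$$
K^2-4\chi_f\geq\frac{\gamma-1}{g-1}K^2+\frac{2a}{\gamma}\chi_\phi .
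$$
As $\chi_\phi\geq0$, we recover $\lambda(f)\geq4(g-1)/(g-\gamma)$.
\end{remark}

\section{Fibrations with positive relative irregularity}

We need Castelnuovo's count of quadrics, carried out for two nested linear
systems rather than one (cf.\ \cite[III.2]{ACGH}; a related count appears in
\cite[\S3]{LZ}).

\begin{proposition}\label{count}
Let $0\neq U\subsetneq U'\subseteq H^0(F,K_F)$ have dimensions $r,r'$ and base
divisors $Z,Z'$. If $U'$ maps $F$ birationally onto its image, then $r'\geq3$ and
$$
h^0(2K_F-Z-Z')\geq2r+r'-2.
$$
\end{proposition}

\begin{proof}
We have $r'\geq3$ because $F$ is not rational. Fix $0\neq w\in U$. A general
$u\in U'$ lies outside $U$ and has divisor $Z'+\Gamma$, where $\Gamma$ is reduced
and avoids the zeros of $w$. By (d), any $r'-1$ points of $\Gamma$ impose
independent conditions on $U'$, so only the multiples of $u$ vanish at all of
them.

By Clifford's theorem $\deg\Gamma\geq2r'-2$, so we can choose disjoint subsets
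$\Gamma_1,\Gamma_2\subset\Gamma$ with $r'-1$ and $r'-2$ points. Take
$v\in U'\setminus\mathbb Cu$ vanishing on $\Gamma_2$. It has no zero on
$\Gamma_1$. Take also a subspace $T\subset U'$ of dimension $r'-2$ on which
evaluation at $\Gamma_2$ is injective. Then the map
$$
U\oplus U\oplus T\longrightarrow H^0(2K_F-Z-Z'),\qquad
(\alpha,\beta,\tau)\mapsto u\alpha+v\beta+w\tau,
$$
is injective. Indeed, if the sum is zero, evaluation at $\Gamma_2$ gives
$\tau=0$. Evaluation at $\Gamma_1$ then gives $\beta\in U\cap\mathbb Cu=0$, and
finally $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply \S1 to $f$, and put $r_i=\operatorname{rank}\cE_i$ and $d_i=N_i\cdot F$. If
$\mu_i>0$, then $\cE_i$ has no non-zero map to $\cO_B$. So (c) gives
$\mu_\ell=0$ and $r_i\leq g-h$ for $i<\ell$. In particular
$\chi_f=\sum_{i<\ell}r_i(\mu_i-\mu_{i+1})$.

Intersect $N_{i+1}-N_i=(Z_i-Z_{i+1})+(\mu_i-\mu_{i+1})F$ with the nef divisor
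$N_i+N_{i+1}$ and sum over $i<\ell$. Since $N_1^2\geq0$ and
$K^2-N_\ell^2=(K+N_\ell)\cdot Z_\ell\geq0$, we get Xiao's inequality \cite{X}:
\begin{equation}\label{xiao}
K^2\geq\sum_{i<\ell}(d_i+d_{i+1})(\mu_i-\mu_{i+1}).
\end{equation}
Put $s=(g-1)/(g-t-1)$, so that $1\leq s\leq3$.

\medskip
\noindent{\bf Claim.} $d_i+d_{i+1}\geq3r_i+s(r_i-1)$ for every $i<\ell$.
\medskip

Write $r=r_i$, $r'=r_{i+1}$ and $e=d_i+d_{i+1}$. As $s\leq3$, the Claim holds
whenever $e\geq6r-3$. From $r\leq g-h\leq g-t$ we have $s(r-1)\leq g-1$. If
$r'=r+1$, then $r'<g$ because $h\geq2$; hence $r'\leq g-h$ and $sr\leq g-1$. In
all cases, therefore,
\begin{equation}\label{room}
s(r-1)\leq g-3+r'-r.
\end{equation}

Each $\cE_j$ cuts on $F$ a subspace of $H^0(K_F)$ of dimension $r_j$, with base
divisor $Z_j|_F$ and moving part of degree $d_j$. Let $\psi_j$ be the map it
defines. No $\psi_j$ has degree two onto its image, for otherwise
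$S\dashrightarrow\mathbb P(\cE_j)$ would make $f$ a double cover fibration. In
particular $F$ is not hyperelliptic.

Suppose $\deg\psi_{i+1}\geq3$. Since $\psi_i$ factors through $\psi_{i+1}$, we
have $e\geq3(r-1)+3(r'-1)\geq6r-3$.

Suppose $\psi_{i+1}$ is birational. The divisor $A=2K_F-(Z_i+Z_{i+1})|_F$ has
degree $e$, and $h^0(A)\geq2r+r'-2\geq3r-1$ by Proposition \ref{count}. If $A$ is
non-special, then $e\geq2r+r'+g-3$, and (\ref{room}) gives the Claim. If $A$ is
special, Clifford's theorem gives $e\geq6r-4$, so only $e=6r-4$ remains. In that
case $r'=r+1$, so $r\geq2$, and equality in Clifford's theorem forces $A\sim K_F$
and $g=3r-1$. Then $sr\leq g-1$ gives $s(r-1)\leq3r-5+2/r\leq3r-4=e-3r$. The
Claim is proved.

\medskip
By the Claim and (\ref{xiao}), $K^2\geq(3+s)\chi_f-s\mu_1$. Proposition \ref{nef}
with $M=K$ gives $K^2\geq(2g-2)\mu_1$. Hence
$$
\lambda(f)\geq\frac{3+s}{1+\frac{s}{2g-2}}=\frac{4g-3t-4}{g-t-\frac12}.
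$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Note that $c>1/(2g-1)$.

(i) Theorem \ref{B} with $t=h$ gives $\lambda(f)\geq x/y$, where
$x=4g-3h-4\geq2g$ and $y=g-h-\frac12$. The required bound is
$(x-6)/(y-\frac32+\delta)$. Both values of $\delta$ are at least
$\frac32(h-2)c$, and $xc>1$. Therefore
$$
x\left(y-\tfrac32+\delta\right)-(x-6)y=x\delta-\tfrac32(h-2)\geq0.
$$

(ii) Here $3h\geq2g-3\geq7$, so we may take $t=\frac13(2g-3)$. Since
$(2g-7)(2g+3)<2(2g^2-4g-9)$, we get
$$
\lambda(f)\geq\frac{6(2g-1)}{2g+3}>\frac{3(2g-7)(2g-1)}{2g^2-4g-9}
=\frac{2g-7}{\frac13(g-3)+\frac{g-4}{2g-1}}.
$$
Replacing $1/(2g-1)$ by $c$ only decreases the last term.
\end{proof}

\end{document}
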